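\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Vol}{Vol}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cone}{{\mathcal C}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\mon}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Converse to Igusa's Theorem on Local Zeta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The functions that occur as Igusa local zeta functions of polynomials over the valuation ring of a $p$-adic field are determined exactly, for every $p$ and with arbitrary ramification.  So are the $p$-adic generating functions, which record how often a polynomial takes each value modulo each power of the maximal ideal.  Apart from positivity, integrality, and the shape found by Igusa, the only obstruction is a congruence modulo $q-1$, where $q$ is the order of the residue field.  It follows that every system of congruences has the same normalized solution counts as a single congruence, and that the set of local zeta functions over a $p$-adic field depends only on $q$.  All possible configurations of poles are found, with their multiplicities.
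\end{abstract}

\maketitle

\section{Introduction}

This paper determines which functions are Igusa local zeta functions.  We fix a finite extension $K$ of $\Q_p$, with valuation ring $R$, uniformizer $\pi$, valuation $v$, and residue field $\F_q$.  We put $|a|=q^{-v(a)}$ and give $R^n$ the Haar measure of volume $1$.

For a nonzero $f\in R[x_1,\ldots,x_n]$, the {\it Igusa local zeta function}, written in the variable $t=q^{-s}$, is
\[
Z_f(t)=\int_{R^n} t^{v(f(x))}\,dx .
\]
If $N_k(f)$ counts the solutions of $f\equiv 0 \pmod{\pi^k}$, then
\begin{equation}\label{poincare}
P_f(t)=\sum_{k\geq 0}\frac{N_k(f)}{q^{nk}}\,t^k=\frac{1-tZ_f(t)}{1-t}.
\end{equation}
Igusa \cite{Igusa74,Igusa00} proved that $Z_f$ is a polynomial divided by factors of the form $1-q^{-\nu}t^N$.  He also described the density of the values of $f$ near a critical value.  Meuser \cite{Meuser} extended the rationality to systems of congruences, and Denef \cite{Denef84} to the counts of those solutions that lift to exact ones.  The report \cite{Denef91} surveys the subject.

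Most later work starts from a polynomial and asks for its zeta function or its poles; see \cite{CKW,BD,BLSZ} for examples.  In the other direction, there are results on the individual numbers that can be poles.  Segers \cite{Segers} showed that for $n>1$ the poles in $s$ have real part at least $-n/2$.  Lemahieu, Segers, and Veys \cite{LSV} showed that each rational number in $[-(n-1)/2,0)$ is a pole of a topological zeta function in $n$ variables.  We know of no earlier description of the set of all local zeta functions, or even of the set of their denominators.

Cowan, Katz, and White \cite{CKW} introduced a finer invariant, the {\it $p$-adic generating function} $G_f$.  It lies in the inverse limit of the group algebras $\C[R/\pi^kR]$, and its coefficient at a coset $B$ is $\Vol(f^{-1}(B))$.  They used it to compute the zeta functions of large classes of quadratic polynomials, and for odd $p$ they listed the denominators that quadratic forms produce.  Here we treat all degrees at once.  Theorem \ref{zeta} describes the image of $f\mapsto Z_f$, Theorem \ref{gen} describes the image of $f\mapsto G_f$, and Theorem \ref{poles} lists all denominators.

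The idea is as follows.  For polynomials in disjoint variables, a sum multiplies the generating functions and a product multiplies the zeta functions.  We add a third operation, which takes a weighted average of generating functions.  One would like a polynomial that equals $f_1$ on one residue class, $f_2$ on another, and so on.  There is no such polynomial, and an approximation will not do, because a small perturbation can change a singularity and hence the poles.  We first reparameterize the $f_i$ so that the relevant hypersurfaces become disjoint as schemes.  The Chinese remainder theorem then glues them with purely multiplicative errors, which one extra variable absorbs exactly.  What remains is to write a given function as an average of explicit building blocks, with weights that are nonnegative and lie in $\Z[1/p]$.  The congruence modulo $q-1$ is what makes this possible.

The number of variables is not fixed in advance, and by Segers's bound it cannot be.  Our results do not settle the monodromy conjecture, nor the rationality of $Z_f$ in positive characteristic.

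Section \ref{results} states the results.  Section \ref{theory} develops the averaging operation, and Section \ref{proofs} uses it to prove the main theorems.  The building blocks are computed in Section \ref{blocks}, and one technical lemma is left to the Appendix.

\section{Results: The Possible Zeta Functions and Generating Functions}\label{results}

\subsection{General Remarks}

Let $D=\Z[1/p]$.  Two elements of $D$ are {\it congruent modulo $q-1$} if their difference is in $(q-1)D$.  All integer powers of $q$ are congruent to $1$.

A series in $\Q[[t]]$ is {\it of Igusa type} if it becomes a polynomial when multiplied by finitely many factors $1-q^{-\nu}t^N$ with $\nu$ and $N$ positive integers.  We call $\nu/N$ the {\it slope} of such a factor.  Equivalently, the series is rational, and each of its poles is a root of unity times a positive rational power of $p$.  So the notion depends only on $p$.

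Knowing $G_f$ is the same as knowing the probability measure $\mu_f$ on $R$ defined by $\mu_f(B)=\Vol(f^{-1}(B))$.  We call $\mu_f$ the {\it distribution} of $f$ and work with it in place of $G_f$.

\subsection{Local Zeta Functions}

\begin{theorem}\label{zeta}
A series $Z(t)=\sum_{m\geq 0}z_mt^m$ is the local zeta function of a nonzero polynomial over $R$ if and only if it has the following three properties.
\begin{enumerate}
\item[(Z1)] The $z_m$ are nonnegative elements of $D$ with sum $1$.
\item[(Z2)] $Z(t)$ is of Igusa type.
\item[(Z3)] $z_m\equiv 0\pmod{q-1}$ for all large $m$.
\end{enumerate}
These conditions are also sufficient when $R$ is replaced by $\F_q[[\pi]]$.
\end{theorem}

When $q=2$, condition (Z3) is empty, so Igusa's theorem has an exact converse.  The theorem and the next three corollaries are proved in Section \ref{zetaproof}.

\begin{corollary}\label{systems}
Let $I$ be a nonzero ideal of $R[x_1,\ldots,x_n]$, with $N_k(I)$ zeroes modulo $\pi^k$.  There is a single polynomial $f\in R[x_1,\ldots,x_{n'}]$ such that $N_k(f)/q^{n'k}=N_k(I)/q^{nk}$ for all $k$.
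\end{corollary}

\begin{corollary}\label{fields}
Let $K'$ be a finite extension of $\Q_p$ with residue field $\F_{q'}$.  Every series $Z_f(t)$ that occurs over $R$ also occurs over the valuation ring of $K'$ if and only if $q$ is a power of $q'$.  In particular, ramification produces no new local zeta functions.
\end{corollary}

\begin{corollary}\label{serre}
Let $X\subseteq\Z_p^n$ be the zero set of a nonzero ideal, and let $\widetilde N_k$ be the number of its residues modulo $p^k$.  There is an $f\in\Z_p[x_1,\ldots,x_{n'}]$ such that $N_k(f)/p^{n'k}=(1-1/p)\,\widetilde N_k/p^{nk}$ for all $k\geq1$.
\end{corollary}

\subsection{Generating Functions}

For $k\geq1$ let $U_k=1+\pi^kR$.  For $a,y\in K^*$ and a positive integer $d$, let
\[
\rho_{a,d}(y)=\#\{x\in K: ax^d=y\}.
\]

\begin{theorem}\label{gen}
A Borel probability measure $\mu$ on $R$ is the distribution of a nonconstant polynomial over $R$ if and only if it has a density $F$ that is locally constant outside a finite set $S$, and the following hold.
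\begin{enumerate}
\item[(G1)] $\mu(B)\in D$ for every ball $B$.  (Hence $F$ has values in $D$.)
\item[(G2)] For each $c\in S$ there are $k$ and $m_0$ such that $F(c+y)$ depends only on $yU_k$ when $m_0\leq v(y)<\infty$, and $\sum_{m\geq m_0}F(c+u\pi^m)\,q^{-m}t^m$ is of Igusa type for each $u\in R^*$.
\item[(G3)] For each $c\in S$ there is a finite list, possibly empty, of pairs $(a_i,d_i)$ such that
\[
F(c+y)\equiv\sum_i\rho_{a_i,d_i}(y)\pmod{q-1}
\]
for all sufficiently small $y\neq0$.
\end{enumerate}
\end{theorem}

This is proved in Section \ref{genproof}.  The new content is the sufficiency.  Condition (G2) is Igusa's asymptotic expansion \cite[Chapter 8]{Igusa00}.  The class of $F(y)$ modulo $q-1$ is the invariant that Serre \cite{Serre} attaches to the compact manifold $f^{-1}(y)$, and (G3) is the form it takes when computed on a resolution (compare \cite{NS}).

Condition (G3) sees more than the zeta function does.  Take $R=\Z_5$ and a two-element set $\Sigma\subseteq\F_5^*$.  Let $\mu$ have density $2$ on the numbers whose first nonzero digit is in $\Sigma$, and density $0$ elsewhere.  For every $\Sigma$, the valuation has the same law under $\mu$ as under Haar measure.  Yet $\mu$ is the distribution of a polynomial exactly when $\Sigma=-\Sigma$.  Indeed, every $\rho_{a,d}$ is an even function modulo $4$, while for $\Sigma=\{\pm u\}$ the density is $\rho_{u,2}+\rho_{5u,2}$.

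\subsection{Location of Poles}

The {\it denominator} of $Z_f$ is always taken in lowest terms, with constant coefficient $1$.

\begin{theorem}\label{poles}
A nonconstant $Q\in\Q[t]$ with $Q(0)=1$ is the denominator of some $Z_f$ if and only if
\begin{enumerate}
\item[(i)] each root of $Q$ is a root of unity times a positive rational power of $p$, and
\item[(ii)] the least absolute value $\alpha$ of a root is itself a root, and no root of absolute value $\alpha$ has greater multiplicity than $\alpha$.
\end{enumerate}
If these hold, then for all large integers $r$ there is a cubic polynomial whose local zeta function has denominator $(1-t/q)\,Q(t/q^r)$.
\end{theorem}

This is proved in Section \ref{polesproof}.  By contrast, a quadratic form has at most three poles \cite{CKW}.

\section{The Theory of Mixtures}\label{theory}

Sections \ref{theory}, \ref{main}, and \ref{blocks} are valid over a nonarchimedean local field of any characteristic.

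\subsection{Elementary Measures}

Call a polynomial $g$ over $R$ {\it unital} if $g(b)=1$ for some point $b$ with coordinates in $R$.  An {\it elementary measure} is the distribution of a polynomial
\[
c+a\,g(x)\,(1+\pi^kz),
\]
where $c\in R$, $a\in R\smallsetminus\{0\}$, $k\geq1$, $g$ is unital, and $z$ is a further variable.  Let $\cone$ be the set of finite linear combinations of elementary measures with nonnegative coefficients in $D$.  It is stable under translation.  Taking $g=1$ shows that the uniform probability measure on a coset of $\pi^kR$ is elementary.

\begin{proposition}[Mixing Rule]\label{mix}
Every probability measure in $\cone$ is the distribution of a polynomial over $R$.
\end{proposition}

\begin{proof}
By repeating terms, write the measure as $q^{-e}\sum_{i=1}^{q^e}\mu_i$ with $e\geq1$.  Here $\mu_i$ is the distribution of $c_i+a_ig_i(x_i)(1+\pi^{k_i}z)$, the $x_i$ are disjoint tuples of variables, and $g_i(b_i)=1$.  Let $u$ be a tuple of $e$ more variables, and work in the polynomial ring over $R$ in $u$, $z$, and all the $x_i$.

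Let $\tau_1,\ldots,\tau_{q^e}$ represent the classes of $R^e$ modulo $\pi$, and let $\m_i$ be the ideal $(\pi,u-\tau_i)$.  Choose $\epsilon_i\in R[u]$ congruent to $1$ modulo $\m_i$ and to $0$ modulo $\m_j$ for $j\neq i$.  Define recursively
\[
h_i=g_i(b_i+\epsilon_ih_1\cdots h_{i-1}\,x_i).
\]
Then $h_i\equiv1\pmod{\epsilon_ih_1\cdots h_{i-1}}$.  So for $j\neq i$, the ideal $(h_i)$ is comaximal with both $(h_j)$ and $\m_j$.  Fix $M$ greater than every $v(a_i)+k_i$.  The ideals $h_i\m_i^M$ are pairwise comaximal, so there is a polynomial $f$ with
\[
f\equiv c_i+a_ih_i(1+\pi^{k_i}z)\pmod{h_i\m_i^M}\qquad\text{for all $i$.}
\]

Fix a value $u\equiv\tau_i\pmod\pi$ and values of the $x_j$ with $j\neq i$.  For each value of $x_i$ we have
\[
f=c_i+a_ih_i\bigl(1+\pi^{k_i}(z+\pi\phi(z))\bigr)
\]
for some $\phi\in R[z]$, and $h_i$ does not involve $z$.  The map $z\mapsto z+\pi\phi(z)$ is a bijective isometry of $R$, so it preserves Haar measure, and we may drop $\pi\phi(z)$.  Next, $\epsilon_ih_1\cdots h_{i-1}$ is now a unit that does not depend on $x_i$.  So as $x_i$ varies, $h_i$ has the same distribution as $g_i$.  Thus $f$ has distribution $\mu_i$ as a function of $(x_i,z)$.  Averaging over the other variables finishes the proof.
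\end{proof}

\subsection{Invariant Measures as Series}

Fix $k\geq1$, and let $H=R^*/U_k$.  For $a=u\pi^m$ with $u\in R^*$ and $m\geq0$, let $\mon{a}$ be the element $[uU_k]\,t^m$ of $\R[H][[t]]$.  We call it a {\it monomial} of degree $m$.  We identify a finite measure $\lambda$ on $R\smallsetminus\{0\}$ that is invariant under multiplication by $U_k$ with the series $\sum\lambda(aU_k)\mon{a}$, summed over all monomials.  The distribution of $a\,g(x)(1+\pi^kz)$ is then
\begin{equation}\label{series}
\mon{a}\int\mon{g(x)}\,dx .
\end{equation}
In particular, each monomial is elementary.

The {\it coefficients} of a series are the real coefficients of its monomials, and its {\it mass} is their sum.  Inequalities between series are meant coefficient by coefficient.  A series is of Igusa type if each of its $\#H$ components is.  We write $L_{\geq M}$ for the part of $L$ in degrees at least $M$.

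\subsection{Nonnegative Series}

\begin{remark}\label{growth}
Let $\sum z_mt^m$ be of Igusa type, and let $N$ be a common multiple of the degrees of the factors used.  By partial fractions, for fixed $m$ and large $j$,
\begin{equation}\label{exppoly}
z_{m+jN}=\sum_\sigma \phi_\sigma(j)\,q^{-\sigma Nj},
\end{equation}
where $\sigma$ runs over the slopes and the $\phi_\sigma$ are polynomials.  This is eventually nonnegative exactly when either all $\phi_\sigma$ vanish, or the nonzero $\phi_\sigma$ with least $\sigma$ has positive leading coefficient.  So if all $z_m\geq0$, then on each class modulo $N$ either $z_m=0$ for large $m$, or $z_m\geq q^{-bm}$ for large $m$ and some constant $b$.
\end{remark}

The next lemma removes the poles from the outside inward while keeping positivity.  This device is familiar from Soittola's work on positive rational series \cite{Soittola}.

\begin{lemma}\label{trunc}
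Let $\Delta_i=1-q^{-\sigma_iN}t^N$ for $1\leq i\leq r$, where $0<\sigma_1\leq\cdots\leq\sigma_r$ and each $\sigma_iN$ is an integer.  Suppose that $L\geq0$ and that $\Delta_1\cdots\Delta_rL$ is a polynomial.  Put $E=\Delta_2\cdots\Delta_rL$.  Then for all large $M$,
\[
E_{\geq M}\geq0\qquad\text{and}\qquad\frac{E_{\geq M}}{\Delta_2\cdots\Delta_r}\leq L .
\]
\end{lemma}

\begin{proof}
Put $L_i=\Delta_{i+1}\cdots\Delta_rL$, so that $L_r=L$ and $L_1=E$.  We claim that each $L_i$ has eventually nonnegative coefficients.  Assume this for $L_i$ with $i\geq2$, and consider a nonzero expansion \eqref{exppoly} of one of its components.  Only slopes up to $\sigma_i$ occur; let $\sigma$ be the least one with $\phi_\sigma\neq0$.  If $\sigma<\sigma_i$, then multiplying by $\Delta_i$ multiplies the leading coefficient of $\phi_\sigma$ by $1-q^{(\sigma-\sigma_i)N}>0$.  If $\sigma=\sigma_i$, then $\phi_\sigma$ is the only term, and it is replaced by $\phi_\sigma(j)-\phi_\sigma(j-1)$, which is eventually nonnegative.  This proves the claim for $L_{i-1}$.

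Take $M$ so large that every $L_i$ is nonnegative from degree $M-N$ on.  Then $\Delta_i\cdot(L_i)_{\geq M}\geq(L_{i-1})_{\geq M}$.  Since $1/\Delta_i\geq0$, this gives $(L_i)_{\geq M}\geq(L_{i-1})_{\geq M}/\Delta_i$, and we combine these inequalities.
\end{proof}

\subsection{Building Blocks}

We need two kinds of elementary measures.  Both are constructed in Section \ref{blocks}.

\begin{lemma}\label{block}
Let $N_0$ be a positive multiple of $\#H$.  Let $r\geq1$, and let $\sigma_1,\ldots,\sigma_r$ be positive with $\sigma_iN_0\in\Z$.  Let $N$ be a sufficiently large multiple of $N_0$, and put $\Delta_i=1-q^{-\sigma_iN}t^N$ and $\kappa=(1-1/q)^r$.  There is a polynomial $A\in D[t^{N_0}]$, with nonnegative coefficients in $(q-1)D$, constant term $\kappa$, and $A(1)=\prod_i\Delta_i(1)$, such that
\[
y\cdot\frac{A+\kappa(\gamma-1)}{\Delta_1\cdots\Delta_r}
\]
is elementary for all monomials $y$ and $\gamma$ with $\deg\gamma\leq N_0$.
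\end{lemma}

\begin{lemma}\label{power}
For each integer $M\geq1$ there is a unital form whose distribution has density $(1+q^{-1}+\cdots+q^{1-M})\,|y|^{M-1}$ on $R$.
\end{lemma}

\section{Polynomials with Prescribed Distribution}\label{proofs}

\subsection{Measures Divisible by $q-1$}\label{main}

\begin{proposition}\label{local}
Let $L\geq0$ be a series of Igusa type whose coefficients and mass lie in $D$.  If all but finitely many coefficients lie in $(q-1)D$, then $L\in\cone$.
\end{proposition}

\begin{proof}
If $L$ is a polynomial, this holds because monomials are elementary.  Otherwise we remove finitely many terms, so that all coefficients lie in $(q-1)D$.

\smallskip
{\it Step 1: making the mass divisible.}
By Remark \ref{growth}, there are a monomial $y$, a multiple $N_0$ of $\#H$, and a positive integer $\sigma$ such that, for all $j\geq0$, the coefficient of $yt^{jN_0}$ in $L$ is at least a positive constant times $q^{-\sigma jN_0}$.  Lemma \ref{block}, with $r=1$ and $\gamma=1$, gives an elementary series of mass $1$ supported on these monomials.  Its coefficients are $O(q^{-\sigma jN_0})$ and lie in $(q-1)D$.  Subtract $iq^{-e}$ times this series from $L$, where the integer $i\geq0$ is congruent to the mass of $L$ and $e$ is large.  We are reduced to the following situation:
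\begin{equation}\label{hyp}
\text{$L\geq0$, and the coefficients and mass of $L$ lie in $(q-1)D$.}
\end{equation}

Suppose that $L\prod_{i=1}^r(1-q^{-\nu_i}t^{N_i})$ is a polynomial.  We prove that \eqref{hyp} implies $L\in\cone$ by induction on $r$.  The case $r=0$ is clear.  Let $r\geq1$, and order the slopes $\sigma_i=\nu_i/N_i$ so that $\sigma_1\leq\cdots\leq\sigma_r$.  From now on $N_0$ is a common multiple of $\#H$ and the $N_i$.  For a multiple $N$ of $N_0$, to be chosen next, put
\[
\Delta_i=1-q^{-\sigma_iN}t^N,\qquad \theta=q^{-\sigma_1N},\qquad E=\Delta_2\cdots\Delta_rL .
\]
Since $1-q^{-\sigma_iN_0}t^{N_0}$ divides $\Delta_i$, we know that
\begin{equation}\label{short}
(1-q^{-\sigma_1N_0}t^{N_0})E\quad\text{is a polynomial.}
\end{equation}

\smallskip
{\it Step 2: choosing $N$.}
Order $H$ arbitrarily, and order the monomials first by degree and then by their element of $H$.  For an absolutely summable series $X$, let $T(X)$ be the series whose coefficient at $y$ is the sum of the coefficients of $X$ at the monomials after $y$.  For $Q\in\R[t]$, the difference $T(QX)-Q\,T(X)$ is a polynomial.

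We claim that $N$ can be chosen, large enough for Lemma \ref{block}, so that
\begin{equation}\label{tails}
\text{almost all coefficients of $T(E)$ lie in $(q-1)^rD$.}
\end{equation}
By \eqref{hyp}, the coefficients of $T(L)$ lie in $(q-1)D$, which settles the case $r=1$.  In general, $T(L)\prod_i(1-q^{-\nu_i}t^{N_i})$ is a polynomial.  So the coefficients of each component of $T(L)$ eventually obey a linear recurrence over $D$, and they are eventually periodic in the finite ring $D/(q-1)^rD$.  Take $N$ to be a multiple of all the periods with $q^{\sigma_rN}\equiv1\pmod{(q-1)^r}$.  Then almost all coefficients of $\Delta_rT(L)$ lie in $(q-1)^rD$, and \eqref{tails} follows for $r\geq2$.

\smallskip
{\it Step 3: the leading part of $L$.}
Choose $M$ so large that Lemma \ref{trunc} applies, and so that $M$ exceeds the degree of the polynomial \eqref{short} and the degrees of the exceptions in \eqref{tails}.  If $E_{\geq M}=0$, we are done by induction.  Otherwise write
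\[
E_{\geq M}=\sum_{j\geq1}e_jy_j,
\]
with all $e_j>0$ and monomials $y_1<y_2<\cdots$.  By \eqref{short}, the set of the $y_j$ is stable under multiplication by $t^{N_0}$.  Hence $y_{j+1}=\gamma_jy_j$ for a monomial $\gamma_j$ of degree at most $N_0$.  If $s$ of the $y_j$ have degree less than $M+N$, then $y_{j+s}=t^Ny_j$ and $e_{j+s}=\theta e_j$.

Work in $\R[H][t]/(\Delta_1)$, where $y_{j+s}=\theta^{-1}y_j$.  The elements $y_1,\ldots,y_s$ are linearly independent there.  Since $\theta\neq1$, the differences $d_j=y_{j+1}-y_j$ for $1\leq j\leq s$ form another basis of their span.  Let $c$ be the class of the polynomial $\Delta_1E$, and put $T_j=\sum_{i>j}e_i$.  Summation by parts, with $T_s=\theta T_0$, gives
\[
c=\sum_{j=1}^se_jy_j=\sum_{j=1}^sT_jd_j .
\]
Here $T_1,\ldots,T_s$ are positive, and they lie in $(q-1)^rD$ by \eqref{tails}.

Let $A$ and $\kappa$ be as in Lemma \ref{block}.  We need two facts about $A$.  First, \eqref{short} gives $t^{N_0}c=q^{\sigma_1N_0}c$.  Therefore $Ac=\beta c$, where $\beta=A(q^{\sigma_1})>0$.

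Second, each $Ay_j$ is a $D$-linear combination of $d_1,\ldots,d_s$.  To see this, note that $Ay_j$ lies in $\bigoplus_{i\leq s}Dy_i$.  The quotient of this module by the $d_i$ is $D/(1-\theta)D$, and every $y_i$ with $i\geq1$ maps to $1$ in it.  So $Ay_j$ maps to $A(1)$, which is a multiple of $\Delta_1(1)=1-\theta$.

\smallskip
{\it Step 4: matching the leading part.}
For any real $w_1,\ldots,w_s$, the equation
\begin{equation}\label{match}
c=\sum_{j=1}^s\bigl(w_jAy_j+\kappa\,\epsilon_jd_j\bigr)
\end{equation}
has a unique solution $\epsilon_1,\ldots,\epsilon_s$, and it depends continuously on the $w_j$.  For $w_j=(1-\eta)e_j/\beta$, the solution is $\epsilon_j=\eta T_j/\kappa$.  If $\eta>0$ is small, then
\[
0<\epsilon_j<w_j\qquad\text{for all $j$.}
\]
As $(q-1)^rD$ is dense in $\R$, we can move the $w_j$ into $(q-1)^rD$ while keeping these inequalities.  Then Step 3 shows that $\kappa\epsilon_j\in(q-1)^rD$, that is, $\epsilon_j\in D$.

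Now form the polynomial
\[
C=\sum_{j=1}^s\Bigl((w_j-\epsilon_j)\,y_jA+\epsilon_j\,y_j\bigl(A+\kappa(\gamma_j-1)\bigr)\Bigr),
\]
and put $L''=C/(\Delta_1\cdots\Delta_r)$.  By Lemma \ref{block}, $L''\in\cone$.  Its coefficients lie in $(q-1)D$, and so does its mass $\sum_jw_j$.  By \eqref{match}, $C\equiv\Delta_1E\pmod{\Delta_1}$, so
\begin{equation}\label{drop}
\Delta_2\cdots\Delta_r(L-L'')=E-C/\Delta_1\quad\text{is a polynomial.}
\end{equation}

It remains to compare $L''$ with $L$.  Since $A$ has constant term $\kappa$, we have $C\geq0$, and $C$ is supported in degrees at least $M$.  Fix a monomial $y$ of degree at least $M$.  The coefficient of $yt^{jN}$ in $C/\Delta_1$, divided by $\theta^j$, is nondecreasing in $j\geq0$.  The same quantity for $E$ is constant, and by \eqref{drop} the two agree for large $j$.  Hence $C/\Delta_1\leq E_{\geq M}$, and Lemma \ref{trunc} gives $L''\leq L$.

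Thus $L-L''$ satisfies \eqref{hyp}, and by \eqref{drop} it needs only $r-1$ factors.  By induction it lies in $\cone$, and so does $L$.
\end{proof}

\subsection{Monomial Pieces}\label{pieces}

For the necessity of our conditions we follow Igusa's method.  Let $I$ be a nonzero ideal of $K[x_1,\ldots,x_n]$.  By Hironaka's theorem \cite{Hironaka}, there is a proper birational morphism $h$ from a smooth $K$-variety $Y$ to affine space, which is an isomorphism away from the zeroes of $I$, with the following property.  Each point of $Y(K)$ has a chart in which $I$ is generated by $\prod_{i\leq s}y_i^{N_i}$ and the Jacobian of $h$ is a unit times $\prod_{i\leq s}y_i^{\nu_i-1}$, where $s\geq0$ and $N_i,\nu_i\geq1$.

\begin{lemma}\label{cubes}
The set $h^{-1}(R^n)\subseteq Y(K)$ is a finite disjoint union of copies of $R^n$, on each of which the following hold for some $e\in\Z$, $a\in K^*$, $s\geq0$, and $N_i,\nu_i\geq1$.  The pulled back measure is $q^e\prod_{i\leq s}|y_i|^{\nu_i-1}dy$.  The least valuation of a fixed finite set of generators of $I$ is $v(a\prod_{i\leq s}y_i^{N_i})$.  If there is just one generator and $s\geq1$, then it equals $a\prod_{i\leq s}y_i^{N_i}$.
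\end{lemma}

\begin{proof}
The set is compact, so it splits into finitely many compact open subsets of charts.  Take a point of one of them as origin.  The coordinates that did not vanish at this point become units, and on a small cube about it all units involved have constant absolute value.  A single generator is a constant times $\epsilon(y)\prod_{i\leq s}y_i^{N_i}$ with $\epsilon(0)=1$.  If $s\geq1$, replace $y_1$ by $y_1\epsilon(y)^{1/N_1}$.  This substitution is analytic near the origin and has the identity as its derivative there, so it is a bijective isometry of every small cube.  Two cubes in a chart are nested or disjoint, so finitely many of these cubes give a partition.  Rescale each one to $R^n$.
\end{proof}

\subsection{Proof of Theorem \ref{zeta} and Its Corollaries}\label{zetaproof}

For a nonzero ideal $I=(f_1,\ldots,f_l)$ of $R[x_1,\ldots,x_n]$, define $Z_I(t)=\int t^{\min_iv(f_i(x))}dx$.  Then \eqref{poincare} holds with $I$ in place of $f$.  Each coefficient of $Z_I$ is the volume of a compact open set, and the zero set of $I$ has volume $0$, so (Z1) holds.  A piece from Lemma \ref{cubes} contributes
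\[
q^e\,t^{v(a)}\prod_{i\leq s}\frac{1-1/q}{1-q^{-\nu_i}t^{N_i}}
\]
to $Z_I$.  This is a single term if $s=0$, and all its coefficients lie in $(q-1)D$ if $s\geq1$.  So (Z2) and (Z3) hold for $Z_I$, and in particular for $Z_f$.

Conversely, let $Z$ satisfy (Z1)--(Z3).  Take $k=1$, and view $Z$ as the measure that spreads the mass $z_m$ uniformly over $\pi^mU_1$.  It lies in $\cone$ by Proposition \ref{local}, so it equals some $\mu_f$ by Proposition \ref{mix}.  Then $Z_f=Z$.  This paragraph is valid in any characteristic, and the theorem is proved.

Corollary \ref{systems} follows by applying the theorem to $Z_I$.

For Corollary \ref{fields}, only (Z3) depends on more than $p$.  So the inclusion holds if $q'-1$ divides $q-1$.  The zeta function of $f=x$ has coefficients $(q-1)q^{-m-1}$, which shows that this divisibility is necessary.  It holds exactly when $q$ is a power of $q'$.

For Corollary \ref{serre}, put $P_0=1$ and $P_k=(1-1/p)\widetilde N_k/p^{nk}$ for $k\geq1$.  This sequence is nonincreasing and tends to $0$.  By Denef's theorem \cite{Denef84}, $\sum\widetilde N_kt^k$ is a polynomial divided by factors $1-p^at^b$ with $a\in\Z$ and $b\geq1$.  Since $P_k\to0$, the series $\sum P_kt^k$ has no pole in the closed unit disc, so it is of Igusa type.  Apply the theorem with $z_m=P_m-P_{m+1}$. \qed

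\subsection{Proof of Theorem \ref{gen}}\label{genproof}

{\it Necessity.}
Let $f$ be nonconstant.  Condition (G1) is clear.  As $K$ has characteristic $0$, the set $S$ of critical values of $f$ in $R$ is finite, and it has measure $0$ for $\mu_f$.  The preimage of a ball disjoint from $S$ is a finite disjoint union of cubes, each of which $f$ spreads uniformly over a ball, by Hensel's lemma.  So $\mu_f$ has a locally constant density $F$ outside $S$.

Fix $c\in S$, and apply Lemma \ref{cubes} to $f-c$.  The pieces with $s=0$ contribute nothing near $c$.  In a piece with $s\geq1$, let $d=\gcd(N_1,\ldots,N_s)$.  The subset where $v(y_i)=m_i$ for all $i\leq s$ has measure $(1-1/q)^sq^{e-\sum\nu_im_i}$, and $f-c$ spreads it uniformly over $a\pi^{\sum N_im_i}R^{*d}$.  Since $R^{*d}$ contains some $U_k$, summing over the $m_i$ gives (G2).

Let $\omega_d$ be the number of $d$th roots of unity in $K$.  Then $\Vol(R^{*d})=(1-1/q)|d|/\omega_d$.  So the subset above contributes the density $(1-1/q)^{s-1}\omega_d$ times a power of $q$ on its coset.  Modulo $q-1$, a piece with $s\geq2$ therefore contributes $0$ to $F(c+y)$, and a piece with $s=1$ contributes $\rho_{a,N_1}(y)$ for small $y$.  This is (G3).

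\smallskip
{\it Sufficiency.}
We use the following lemma, which is proved in the Appendix.

\begin{lemma}\label{support}
Let $\psi\colon K^*\to\Z/(q-1)\Z$ be the reduction of a finite sum of functions $\rho_{a,d}$.  Then $\psi$ is the reduction of a finite sum $\sum_i\rho_{a_i,d_i}$ such that $\psi$ has no zero on any of the cosets $a_iK^{*d_i}$.
\end{lemma}

By Proposition \ref{mix}, it is enough to show that $\mu\in\cone$.  Remove small disjoint balls about the points of $S$.  What is left is a finite union of balls on which $F$ is constant, so by (G1) the restriction of $\mu$ to it lies in $\cone$.  We must treat a small ball about a point of $S$, and we may translate this point to $0$.

By Lemma \ref{support}, we may choose the list in (G3) so that $F(y)>0$ for all small $y$ in each coset $a_iK^{*d_i}$.  We may also take $a_i\in R$.  By (G2) and Remark \ref{growth}, there is a constant $b$ such that $F(y)\geq|y|^b$ whenever $y$ is small and $F(y)\neq0$.

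Choose a positive integer $M\equiv1\pmod{q-1}$ with $M/d_i-1>b$ for all $i$.  Let $g$ be the form from Lemma \ref{power}, and let $\lambda_i$ be the distribution of $a_ig^{d_i}$.  By a change of variables, its density on $a_iR$ is
\[
F_i(y)=\rho_{a_i,d_i}(y)\,(1+q^{-1}+\cdots+q^{1-M})\,\frac{|y/a_i|^{M/d_i-1}}{|a_id_i|}.
\]
Where this is nonzero, the last factor is an integer power of $q$.  So $F_i\equiv\rho_{a_i,d_i}\pmod{q-1}$.  On a sufficiently small ball $B=\pi^mR$, the function $F-\sum_iF_i$ is therefore nonnegative, with values in $(q-1)D$.

Enlarge the $k$ of (G2) so that $U_k\subseteq R^{*d_i}$ for all $i$.  The restriction $\lambda_i|_B$ is $q^{-Mj}$ times the distribution of $a_i\pi^{d_ij}g^{d_i}$, for some $j\geq0$.  That distribution is $U_k$-invariant, so a further factor $1+\pi^kz$ does not change it, and it is elementary.

The remainder $(\mu-\sum_i\lambda_i)|_B$ is a nonnegative $U_k$-invariant measure.  Its series is of Igusa type by (G2) and the formula for $F_i$.  Its coefficients lie in $(q-1)D$, and its mass lies in $D$ by (G1).  Proposition \ref{local} puts it in $\cone$.  Hence $\mu|_B\in\cone$. \qed

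\subsection{Proof of Theorem \ref{poles}}\label{polesproof}

Condition (i) is (Z2).  Condition (ii) is necessary because $|Z_f(t)|\leq Z_f(|t|)$ in the disc of convergence.

Conversely, assume (i) and (ii).  Write $\alpha=p^{a/b}$ in lowest terms, and let $e$ be its multiplicity.  The polynomial $1-p^{-a}t^b$ is irreducible over $\Q$, so its $e$th power divides $Q$.  The reciprocal roots of $Q$ are integral over $D$, so $Q\in D[t]$.  For a positive integer $C$, consider
\[
W(t)=\frac1{Q(t)}+C\,\frac{1+t+\cdots+t^{b-1}}{(1-p^{-a}t^b)^e}\in D[[t]].
\]
The $m$th coefficient of $1/Q$ is $O((m+1)^{e-1}\alpha^{-m})$, and that of the second fraction is at least a positive constant times $(m+1)^{e-1}\alpha^{-m}$.  So for large $C$, the series $W$ has positive coefficients and denominator exactly $Q$.  Multiply $W$ by a positive multiple of $q-1$ so that $W(1)\in D$, and then by a power of $1/p$ so that $W(1)\leq1$.  Now $W(t)+1-W(1)$ satisfies (Z1)--(Z3), so it equals some $Z_f$.

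For the last assertion, build up the monomials of $f$ one multiplication at a time.  Each step adds a new variable $w$ and an equation $w=w'w''$, where $w'$ and $w''$ are earlier variables.  Redundant steps are allowed, so we may use exactly $r$ steps, for any large $r$.  Together with the equation $f=0$, which is now linear, we get an ideal $I=(h_0,\ldots,h_r)$ in $n+r$ variables with $\deg h_i\leq2$ and $N_k(I)=N_k(f)$.  Thus $P_I(t)=P_f(t/q^r)$, and by \eqref{poincare} the denominator of $Z_I$ is $Q(t/q^r)$.

The cubic polynomial $\sum_iu_ih_i$, in new variables $u_i$, has local zeta function $Z_I(t)(1-1/q)/(1-t/q)$.  The series $Z_I$ converges at $t=q$ to a positive value, so nothing cancels. \qed

\section{Anisotropic Forms}\label{blocks}

Let $n_e$ be the norm form of the unramified extension of $K$ of degree $e$, written in an integral basis that contains $1$.  It is a unital form of degree $e$ in $e$ variables.  It takes unit values on primitive vectors, that is, on vectors that are nonzero modulo $\pi$.  These values are uniformly distributed in $R^*$, because the norm is a surjective homomorphism of unit groups.  Both constructions below use the classical device of adding norm forms with different powers of $\pi$ as coefficients.

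\subsection{Proof of Lemma \ref{block}}

Let $B$ be a multiple of $N_0$ with $B\geq N_0+k$, and assume $N\geq(\sigma_iN_0+1)B$ for all $i$.  Put $e=N/N_0$.  The form
\[
\sum_{j=1}^{\sigma_iN_0}\pi^{jB}\,n_e(w^{(j)})^{N_0},
\]
in disjoint tuples $w^{(j)}$, has degree $N$ and $\sigma_iN$ variables.  Set one of its variables equal to $0$, and add $x_i^N$ for a new variable $x_i$.  This gives a form $g_i$ of degree $N$ in $\sigma_iN$ variables.

Since $\#H$ divides $N_0$, the $N_0$th power of any unit lies in $U_k$.  So on a primitive vector there are two possibilities.
\begin{itemize}
\item If $x_i$ is a unit, then $\mon{g_i}=1$ and $x_i^N/g_i\equiv1\pmod{\pi^B}$.
\item Otherwise, let $j$ be least with $w^{(j)}$ primitive.  Every other term of $g_i$ has valuation at least $(j+1)B$.  So $\mon{g_i}=t^{jB}$ and $x_i^N/g_i\equiv0\pmod{\pi^B}$.
\end{itemize}
Let $A_i$ be the integral of $\mon{g_i}$ over the primitive vectors.  It is a polynomial in $t^{N_0}$ with nonnegative coefficients, constant term $1-1/q$, and $A_i(1)=\Delta_i(1)$.  Each coefficient is the volume of a set of nonzero classes modulo $\pi$ that is stable under $\F_q^*$, so it lies in $(q-1)D$.  By homogeneity, $\int\mon{g_i}=A_i/\Delta_i$, and the region where $x_i^N/g_i\equiv1$ contributes $(1-1/q)/\Delta_i$ to this integral.

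Give $g_1,\ldots,g_r$ disjoint variables, and put $A=A_1\cdots A_r$.  Write $\gamma=\mon{b}$, so that $0\leq v(b)\leq N_0$, and define
\[
G=g_1\cdots g_r+(b-1)(x_1\cdots x_r)^N .
\]
Almost everywhere, $G=g_1\cdots g_r\,(1+(b-1)\xi)$ with $\xi=\prod_ix_i^N/g_i$.  The value $\xi$ is congruent to $1$ or to $0$ modulo $\pi^B$.  Since $B\geq v(b)+k$, the factor $1+(b-1)\xi$ lies in $bU_k$ in the first case and in $U_k$ in the second.  Therefore
\[
\int\mon{G}=\frac{A+\kappa(\gamma-1)}{\Delta_1\cdots\Delta_r}.
\]
Finally, $G\equiv b(x_1\cdots x_r)^N\pmod{\pi^B}$, so $G/b$ has coefficients in $R$.  It takes the value $1$ when every $x_i$ is $1$ and the other variables are $0$.  So $G/b$ is unital, and the lemma follows from \eqref{series}. \qed

\subsection{Proof of Lemma \ref{power}}

Take $g=\sum_{j=0}^{M-1}\pi^jn_M(w^{(j)})$, which is unital.  The valuations of its nonzero terms are distinct modulo $M$.  Hence for $m\geq0$,
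\[
\Vol\{v(g)\geq m\}=\prod_{j=0}^{M-1}q^{-M\lceil(m-j)/M\rceil}=q^{-Mm}.
\]
Given the valuations of all the terms, the term of least valuation $m$ is uniformly distributed on $\pi^mR^*$ and independent of the others.  Adding the others preserves this uniformity.  So the density of $g$ on $\pi^mR^*$ is
\[
\frac{q^{-Mm}(1-q^{-M})}{q^{-m}(1-q^{-1})},
\]
as claimed. \qed

\appendix

\section{Proof of Lemma \ref{support}}

The function $\rho_{a,d}$ is $\omega_d$ times the indicator function of $aK^{*d}$, and $\omega_d$ is $\gcd(d,q-1)$ times a power of $p$.

Fix a prime $\ell$ dividing $q-1$, and let $\ell^e$ be the exact power that divides it.  Let $d'$ be the least common multiple of the prime-to-$\ell$ parts of the exponents $d$ in the given sum.  Say that a coset $C$ of $K^{*d'\ell^j}$ has {\it level} $j$, and let $\chi_{j,C}$ be $\ell^j$ times its indicator function.  All these subgroups have finite index in $K^*$.

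Suppose $\ell^j$ exactly divides one of the given exponents $d$.  If $j\geq e$, then $\rho_{a,d}\equiv0\pmod{\ell^e}$.  If $j<e$, then $\rho_{a,d}$ is an integer combination of the $\chi_{j,C}$.  Moreover, $\ell\chi_{j,C}$ is a sum of functions $\chi_{j+1,C'}$.  Carrying from level $0$ upward, we obtain
\[
\psi\equiv\sum_{j<e}\sum_Cc_{j,C}\,\chi_{j,C}\pmod{\ell^e},\qquad 0\leq c_{j,C}<\ell .
\]
Each $y\in K^*$ lies in exactly one coset of each level, and the corresponding $c_{j,C}$ are the base $\ell$ digits of $\psi(y)$ modulo $\ell^e$.  So if $c_{j,C}\neq0$, then $\psi$ has no zero on $C$.

For $j<e$ and $a\in C$, the function $\chi_{j,C}$ is congruent modulo $\ell^e$ to a positive multiple of $\rho_{a,d'\ell^j}$.  Thus $\psi$ has a representation of the required kind modulo $\ell^e$.  Multiply this representation by a positive integer that is congruent to $1$ modulo $\ell^e$ and to $0$ modulo $(q-1)/\ell^e$.  Summing over the primes $\ell$ proves the lemma. \qed

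\end{document}
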